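\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Critical problems for superposition operators]{Critical problems for superposition operators\\ of mixed order: arbitrary signed measures\\ and large spectral parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

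\begin{document}

\begin{abstract}
We count the solutions of a Brezis--Nirenberg problem driven by a superposition of fractional $p$-Laplacians, weighted by a signed measure on the orders.

When $p=2$, we prove that the number of solutions tends to infinity with the spectral parameter, in every bounded open set. This appears to be new already for the Laplacian in dimensions three to six. The same conclusion holds for every $p$ if the top order is less than $1/p$ and the boundary is Lipschitz near one point.

For all $p$ and all orders, we remove two hypotheses from a theorem of Dipierro, Perera, Sportelli and Valdinoci: the negative part of the measure need not be small, and the eigenvalues that are counted need not coincide. We also show that the problem is solvable for a set of parameters of positive lower density.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Superposition operators and multiplicity of solutions}

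This paper is concerned with the number of solutions of a critical equation whose operator combines fractional $p$-Laplacians of different orders and signs.

Let $\Omega\subset\R^N$ be a nonempty bounded open set and let $p\in(1,+\infty)$. We take a finite signed Borel measure $\mu=\mu^+-\mu^-$ on $[0,1]$ and an exponent $\sigma\in(0,1]$ such that
\begin{equation}\label{hyp}
\mu^+([\sigma,1])>0,\qquad \mu^-([\sigma,1])=0\qquad\text{and}\qquad \sigma p<N.
\end{equation}
These assumptions are in force throughout. We put
\[
q:=\frac{Np}{N-\sigma p}\qquad\text{and}\qquad d:=\frac{N}{\sigma p}>1,\qquad\text{so that}\qquad \frac pq+\frac1d=1,
\]
and we study the problem
\begin{equation}\label{P}
\left\{\begin{aligned}
\int_{[0,1]}(-\Delta)^s_p\,u\,d\mu(s)&=\lambda|u|^{p-2}u+|u|^{q-2}u&&\text{in }\Omega,\\
u&=0&&\text{in }\R^N\setminus\Omega.
\end{aligned}\right.
\end{equation}
It was introduced by Dipierro, Perera, Sportelli and Valdinoci in~\cite{DPSV}, where $\sigma$ is called $s_\sharp$.

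To define solutions, let $\|\cdot\|_r$ be the norm of $L^r(\R^N)$, let $[u]_0:=\|u\|_p$ and $[u]_1:=\|\nabla u\|_p$, and for $s\in(0,1)$ let
\[
[u]_s^p:=c_{s}\iint_{\R^{2N}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy,\qquad
c_s:=\frac{s\,2^{2s-1}\,\Gamma\big(\frac{ps+p+N-2}2\big)}{\pi^{N/2}\,\Gamma(1-s)}.
\]
We only use that $c_s$ is comparable to $s(1-s)$, and that $[u]_s^2=\int|\xi|^{2s}|\hat u|^2\,d\xi$ when $p=2$. Let $X$ be the space of functions which vanish a.e.\ outside $\Omega$ and satisfy $\int[u]_s^p\,d\mu^+(s)<+\infty$. For $u\in X$ we set
\[
Q(u):=\int_{[0,1]}[u]_s^p\,d\mu(s)\qquad\text{and}\qquad Q_\lambda(u):=Q(u)-\lambda\|u\|_p^p.
\]
A solution of~\eqref{P} is a critical point in $X$ of $\frac1pQ_\lambda(u)-\frac1q\|u\|_q^q$. We denote by $\fn(\lambda)\in\{0,1,\dots,+\infty\}$ the number of pairs $\pm u$ of nontrivial solutions.

Let $\cF_k$ be the family of compact symmetric sets $A\subset X\setminus\{0\}$ whose Fadell--Rabinowitz index $i(A)$ is at least $k$. The variational eigenvalues of the operator are\footnote{Admitting noncompact sets gives the same numbers, since the index of an open symmetric set is the supremum of the indices of its compact symmetric subsets.}
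\[
\lambda_k:=\inf_{A\in\cF_k}\max_{u\in A}\frac{Q(u)}{\|u\|_p^p},\qquad\text{and we write}\qquad \cN(\lambda):=\#\{k:\lambda_k\le\lambda\}.
\]
They tend to $+\infty$, and finitely many of them may be negative.

There are two regimes. We call the problem \emph{subcritical} if $\mu^+((\sigma,1])>0$, and in that case we put $S:=+\infty$. Otherwise we call it \emph{critical}. Then $a:=\mu(\{\sigma\})>0$, and we put
\[
S:=a\,\inf\big\{[u]_\sigma^p:\ u\in C^\infty_c(\R^N),\ \|u\|_q=1\big\}.
\]

The main result of~\cite{DPSV} gives $\fn(\lambda)\ge m$ provided that
\[
\lambda_l-\mathcal S(p)\,|\Omega|^{-1/d}<\lambda<\lambda_l=\dots=\lambda_{l+m-1}
\]
and that $\mu^-$ is small, in a way that depends on $\lambda$. Here $\mathcal S(p)$ is the infimum of $\int[u]_s^p\,d\mu^+(s)$ under the constraint $\|u\|_q=1$. Concentrating a test function shows that $\mathcal S(p)\le S$. Our first result needs neither the smallness nor the coincidence of the eigenvalues.

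\begin{theorem}\label{T1}
For every $\lambda\in\R$,
\[
\fn(\lambda)\ge\#\Big\{k:\ \lambda<\lambda_k<\lambda+S\,|\Omega|^{-1/d}\Big\}.
\]
In particular, in the subcritical regime problem~\eqref{P} has infinitely many solutions for every $\lambda\in\R$.
\end{theorem}

This contains~\cite[Theorem~1.1]{DPSV}. That remains true if the eigenvalues there are taken with respect to $\mu^+$, as they are in its proof, because the ratio of the two sequences tends to $1$ as $\mu^-$ becomes small.

In the critical regime, Theorem~\ref{T1} is silent unless an eigenvalue lies slightly to the right of $\lambda$. One would like to have many solutions for \emph{every} large $\lambda$, wherever the eigenvalues are. This is our main result.

\begin{theorem}\label{T2}
Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(i)] $p=2$;
\item[(ii)] $\sigma p<1$, and near one of its boundary points $\Omega$ is the region above a Lipschitz graph.
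\end{enumerate}
Then
\begin{equation}\label{goal}
\lim_{\lambda\to+\infty}\fn(\lambda)=+\infty.
\end{equation}
\end{theorem}

In case~(i) nothing is required of $\Omega$, $N$ or $\mu$ beyond~\eqref{hyp}, and $\lambda$ may be an eigenvalue. Some restriction on $\lambda$ is necessary, since Pohozaev's identity gives $\fn(\lambda)=0$ for the Laplacian in a smooth star-shaped domain when $\lambda\le0$.

It is natural to expect~\eqref{goal} for all $p$ and $\sigma$. We have not been able to prove it in the critical regime when $p\ne2$ and $\sigma p\ge1$. The following weaker statement has no restrictions.

\begin{theorem}\label{T3}
There exists $c>0$ such that, for all large $\Lambda$, problem~\eqref{P} has a nontrivial solution for every $\lambda$ in a subset of $(0,\Lambda)$ of measure at least $c\Lambda$. Moreover,
\[
\limsup_{\lambda\to+\infty}\lambda^{1-d}\,\fn(\lambda)>0.
\]
\end{theorem}

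Let us compare these results with what is known.
\begin{itemize}
\item For the Laplacian, \eqref{P} is the problem of Brezis and Nirenberg~\cite{BN}, and Theorem~\ref{T1} is due to Cerami, Fortunato and Struwe~\cite{CFS}. In smooth domains and for all $\lambda>0$, there are infinitely many solutions if $N\ge7$, see~\cite{DS}, and there is at least one if $N\ge4$, see the recent paper~\cite{HLWW} and its references. For $N\in\{4,5,6\}$, the results in~\cite{CW,CSZ} provide about $(N+1)/2$ pairs.

For $N=3$, Sun, Wei and Yang~\cite{SWY} found infinitely many solutions in the ball for all $\lambda>0$. In general three-dimensional domains, Cheikh Ali and Premoselli~\cite{CP} obtained least energy solutions in an interval to the left of each eigenvalue. We are not aware of an earlier proof of~\eqref{goal} in general domains for $3\le N\le6$, nor, for $N=3$, of the existence of one nontrivial solution for all large $\lambda$.
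\smallskip

\item For a single $p$-Laplacian, local or fractional, the case of coinciding eigenvalues in Theorem~\ref{T1} is due to Perera, Squassina and Yang~\cite{PSY1,PSY2}. Existence for all $\lambda>0$ is known in high dimension~\cite{DL,MPSY}, and infinitely many solutions are known when $\mu=\delta_1$ and $N>p^2+p$, see~\cite{CPY}. For $(-\Delta)^s$ with $s<1$ and $2s<N<4s$, one solution for large $\lambda$ outside the spectrum is given by the main theorem of~\cite{SV}.
\smallskip

\item For sums and differences of a local and a nonlocal operator, see~\cite{BDVV1,BDVV2,dSFV}. For general superpositions with small $\mu^-$, see~\cite{AGKR}, and also~\cite{BGK}, where infinitely many solutions of subcritical problems are found. The multiplicity results of~\cite{Pe} for large $\lambda$, and those of~\cite{BBD} for $-\Delta+(-\Delta)^s$, concern perturbations $\lambda|u|^{r-2}u$ with $r>p$. They do not cover~\eqref{P}.
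\end{itemize}

\subsection{A minimax formulation}\label{minimax}

We use the following properties of the index, for which we refer to~\cite{FR} and~\cite[Chapter~2]{PAO}. It does not decrease under odd continuous maps. It equals $m$ on $\mathbb S^{m-1}$ and on $\R^m\setminus\{0\}$. It is subadditive. A compact symmetric set $A$ not containing the origin has finite index and has a neighborhood with the same index, and its join with $\mathbb S^{m-1}$ has index $i(A)+m$.

We define
\[
R_\lambda(u):=\frac{Q_\lambda(u)}{\|u\|_q^p},\qquad \cM:=\{u\in X:\|u\|_q=1\}\qquad\text{and}\qquad
\nu_k(\lambda):=\inf_{A\in\cF_k}\max_{A}R_\lambda.
\]
By homogeneity, it suffices to consider sets $A\subset\cM$. If $w\in\cM$ is a critical point of $R_\lambda$ at a level $\nu>0$, then $\nu^{1/(q-p)}w$ solves~\eqref{P}. Theorem~\ref{T1} and case~(ii) of Theorem~\ref{T2} will follow from the next statement, which belongs to classical Lusternik--Schnirelmann theory.

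\begin{proposition}\label{count}
For every $\lambda\in\R$, we have that $\fn(\lambda)\ge\#\{k:\ 0<\nu_k(\lambda)<S\}$.
\end{proposition}

Case~(i) of Theorem~\ref{T2} and the first part of Theorem~\ref{T3} use levels far above $S$, where compactness is not available. The idea for $p=2$ is as follows. By Weyl's law, the interval $(\lambda,(1+\eps)\lambda]$ contains a number of eigenvalues of order $\eps\lambda^d$. The last of them produces approximate solutions whose Morse index exceeds that of the zero solution by this amount, and whose energy is $O(\eps^d\lambda^d)$. By the Cwikel--Lieb--Rozenblum inequality, the part that concentrates can carry a Morse index of at most $O(\eps^d\lambda^d)$. Since $d>1$, for small $\eps$ the weak limit cannot be zero.

Combining Morse index bounds with that inequality goes back to Bahri and Lions~\cite{BL} and Tanaka~\cite{Ta}, who estimated the growth of minimax values of subcritical problems in this way. Here it is used to control what is lost in a weak limit. The argument needs a linearized operator at the origin, which is why it is confined to $p=2$. For Theorem~\ref{T3} we use instead the monotonicity trick of Struwe~\cite{St}.

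Section~\ref{S2} sets up the function space, and Section~\ref{S3} proves a version of the Cwikel--Lieb--Rozenblum inequality valid for all $p$. Theorem~\ref{T1} is proved in Section~\ref{S4}, Theorem~\ref{T2} in Sections~\ref{S5} and~\ref{S6}, and Theorem~\ref{T3} in Section~\ref{S7}. Section~\ref{S8} lists some particular operators.

\section{Uniform inequalities and functional setting}\label{S2}

We split $Q=D+L$, where
\[
D(u):=\int_{[\sigma,1]}[u]_s^p\,d\mu^+(s)\qquad\text{and}\qquad L(u):=\int_{[0,\sigma)}[u]_s^p\,d\mu(s).
\]
We write $\overline L$ for the second integral with $|\mu|$ in place of $\mu$. In the critical regime, $D(u)=a[u]_\sigma^p$.

\begin{lemma}\label{interp}
Let $t\in(0,1]$. For all $s\in[0,t]$, $r\in(0,1]$ and $u\in L^p(\R^N)$,
\begin{equation}\label{I1}
[u]_s^p\le C\big(r^{(t-s)p}[u]_t^p+r^{-sp}\|u\|_p^p\big).
\end{equation}
The constant depends only on $N$, $p$ and $t$, and is bounded for $t$ in compact subsets of $(0,1)$.
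\end{lemma}

\begin{proof}
We may assume that $0<s<t$. The region $|x-y|>r$ contributes to $[u]_s^p$ at most $Cc_ss^{-1}r^{-sp}\|u\|_p^p$. If $t<1$, the region $|x-y|\le r$ contributes at most $c_sc_t^{-1}r^{(t-s)p}[u]_t^p$. If $t=1$, it contributes at most $Cc_s(1-s)^{-1}r^{(1-s)p}[u]_1^p$, because $\|u(\cdot+z)-u\|_p\le|z|\,[u]_1$. Since $c_s\le Cs(1-s)$, the claim follows.
\end{proof}

The next lemma replaces the smallness of $\mu^-$.

\begin{lemma}\label{absorb}
Let $u$ vanish outside $\Omega$. If $t\in[\sigma,1]$ and $\mu^+([t,1])>0$, then
\begin{equation}\label{I2}
\|u\|_p^p+[u]_t^p\le C\,D(u).
\end{equation}
Moreover, for every $\eps>0$,
\begin{equation}\label{I3}
\overline L(u)\le\eps D(u)+C_\eps\|u\|_p^p.
\end{equation}
The constants do not depend on $u$.
\end{lemma}

\begin{proof}
There is a set $J$ with $\mu^+(J)>0$ which is either $\{1\}$ or an interval $[t,t']$ with $t'<1$. We have $\|u\|_p^p\le C[u]_s^p$ uniformly for $s\in J$. For $s=1$ this is Poincar\'e's inequality, and for $s<1$ it follows by integrating only over $x\in\Omega$ and $|x-y|>\operatorname{diam}\Omega$. By Lemma~\ref{interp}, also $[u]_t^p\le C[u]_s^p$ for $s\in J$. Integration over $J$ gives~\eqref{I2}.

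Next, \eqref{I1} and~\eqref{I2} with $t=\sigma$ give
\[
\overline L(u)\le C\,D(u)\int_{[0,\sigma)}r^{(\sigma-s)p}\,d|\mu|(s)+Cr^{-\sigma p}\|u\|_p^p.
\]
The integral tends to $0$ as $r\to0$ by dominated convergence, which proves~\eqref{I3}.
\end{proof}

In particular, there are positive constants $C$ and $C_*$ such that, for all $u\in X$,
\begin{equation}\label{garding}
D(u)+\overline L(u)\le C\,D(u)\qquad\text{and}\qquad D(u)\le2Q(u)+C_*\|u\|_p^p.
\end{equation}

We endow $X$ with the norm $D^{1/p}$. Let $\cG u$ denote the weighted difference quotients of $u$ that appear in $D$, together with $\nabla u$ if $\mu^+(\{1\})>0$. Then $\cG$ is a linear isometry onto a closed subspace of an $L^p$ space of Euclidean-valued functions. Hence $X$ is a uniformly convex Banach space, and $D$ and $L$ are of class $C^1$.

By~\eqref{I2} and the Sobolev and Rellich theorems (see~\cite{DNPV}), $X$ embeds continuously in $L^q(\Omega)$ and compactly in $L^p(\Omega)$. In the subcritical regime we may take $t>\sigma$ in~\eqref{I2}, so the embedding in $L^q(\Omega)$ is compact too. By~\eqref{I3},
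\begin{equation}\label{Lcpt}
\phi_n\rightharpoonup0\ \text{ in }X\qquad\Longrightarrow\qquad\overline L(\phi_n)\to0.
\end{equation}
Setting $\ell:=|\Omega|^{1/d}$, H\"older's inequality reads
\begin{equation}\label{holder}
\|u\|_p^p\le\ell\,\|u\|_q^p.
\end{equation}

Finally, by~\eqref{garding}, each set $\{u\in X:\|u\|_p=1,\ Q(u)\le\Lambda\}$ has compact closure in $L^p(\Omega)\setminus\{0\}$, and thus has finite index. This shows that $\lambda_k\to+\infty$.

\section{An index bound of Cwikel--Lieb--Rozenblum type}\label{S3}

The proof of the next estimate combines Hedberg's inequality~\cite{He} with the thresholding of Haar-type coefficients used in nonlinear approximation (compare~\cite{CDPX}).

\begin{proposition}\label{CLR}
Let $A\subset\cM$ be compact and symmetric, and suppose that $[u]_\sigma^p\le t$ for all $u\in A$. Then $i(A)\le Ct^d$, where $C$ depends only on $N$, $p$ and $\sigma$.
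\end{proposition}

\begin{proof}
Let $u\in A$. We put $g:=|\nabla u|$ if $\sigma=1$, and
\[
g(x):=\Big(\int_{\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+\sigma p}}\,dy\Big)^{1/p}\qquad\text{if }\sigma<1.
\]
For a dyadic cube $I$, let $I'$ be its parent and $u_I$ the mean of $u$ on $I$. We set
\[
b_I(u):=|I|^{1/q}(u_I-u_{I'}).
\]
We have $|u_I-u_{I'}|\le C|I|^{\sigma/N}g_{I'}$, by Poincar\'e's inequality if $\sigma=1$ and by Jensen's inequality if $\sigma<1$. Hence a suitable multiple $G$ of the dyadic maximal function of $g$ satisfies
\begin{equation}\label{bI}
\|G\|_p^p\le Ct\qquad\text{and}\qquad|b_I(u)|\le|I|^{1/p}G(x)\quad\text{for all }x\in I.
\end{equation}

Let $\beta:=\sup_I|b_I(u)|$. For a.e.\ $x$ we have $u(x)=\sum_{I\ni x}(u_I-u_{I'})$, and therefore
\[
|u(x)|\le\sum_{I\ni x}|I|^{-1/q}\min\big\{\beta,\,|I|^{1/p}G(x)\big\}\le C\beta^{1-p/q}G(x)^{p/q}.
\]
Since $\|u\|_q=1$, this gives $1\le C\beta^{q-p}t$. Thus $\beta>\tau:=c\,t^{-1/(q-p)}$ for a suitable $c=c(N,p,\sigma)>0$.

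On the other hand, if $|b_I(u)|>\tau$ and $x\in I$, then $|I|^{-1}\le\tau^{-p}G(x)^p$ by~\eqref{bI}. Summing a geometric series, we find that
\[
\#\{I:|b_I(u)|>\tau\}=\int_{\R^N}\sum_{\substack{I\ni x\\|b_I(u)|>\tau}}\frac{dx}{|I|}\le2\tau^{-p}\|G\|_p^p\le Ct^{q/(q-p)}=Ct^d.
\]
Let $m$ be the integer part of the last quantity. For every $u\in A$, at least one and at most $m$ of the numbers
\[
a_I(u):=\operatorname{sign}(b_I(u))\,\big(|b_I(u)|-\tau\big)_+
\]
are different from zero.

Only finitely many of the functions $a_I$ are not identically zero on $A$. Indeed, $|b_I(u)|\le C\|u\|_{L^q(I')}$, which by the compactness of $A$ rules out all small cubes. Also $|b_I(u)|\le C|I|^{1/q-1}\|u\|_1$, which rules out all large cubes. Finally, $b_I=0$ unless $I'$ meets $\Omega$.

We now choose distinct real numbers $z_I$ and consider the odd continuous map
\[
A\ni u\longmapsto\sum_Ia_I(u)\,\big(1,z_I,\dots,z_I^{m-1}\big)\in\R^m.
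\]
It does not vanish, because any $m$ of these Vandermonde vectors are linearly independent. Hence $i(A)\le m$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S4}

We begin with the Palais--Smale sequences. The truncation used below when $\sigma=1$ is that of Boccardo and Murat~\cite{BM}.

\begin{lemma}\label{PS}
Let $u_n\in\cM$ satisfy $R_\lambda(u_n)\to\nu$ and $R_\lambda'(u_n)\to0$ in $X^*$. Then a subsequence converges weakly in $X$ to some $u$ with
\begin{equation}\label{limit}
\tfrac1p\,Q_\lambda'(u)=\nu\,|u|^{q-2}u.
\end{equation}
If $0<\nu<S$, the convergence is strong.
\end{lemma}

\begin{proof}
The sequence is bounded, by~\eqref{garding} and~\eqref{holder}. So we may assume that $v_n:=u_n-u$ tends to $0$ weakly in $X$, strongly in $L^p$ and almost everywhere. The hypothesis says that
\begin{equation}\label{approx}
\tfrac1p\,Q_\lambda'(u_n)-\nu|u_n|^{q-2}u_n\to0\qquad\text{in }X^*.
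\end{equation}
H\"older's inequality gives $|\langle L'(u_n),\phi\rangle|\le p\,\overline L(u_n)^{1-1/p}\,\overline L(\phi)^{1/p}$. Hence, by~\eqref{Lcpt}, whenever $\phi_n\rightharpoonup0$ in $X$,
\begin{equation}\label{test}
\tfrac1p\langle D'(u_n),\phi_n\rangle=\nu\int_\Omega|u_n|^{q-2}u_n\phi_n\,dx+o(1).
\end{equation}

In the subcritical regime we take $\phi_n:=v_n$, which tends to $0$ in $L^q$. Then $\langle D'(u_n),v_n\rangle\to0$, and the convexity of $D$ gives $\limsup D(u_n)\le D(u)$. By uniform convexity $u_n\to u$ in $X$, and~\eqref{limit} follows.

In the critical regime, we claim that $\cG u_n\to\cG u$ a.e.\ along a subsequence. This is clear if $\sigma<1$. If $\sigma=1$, we take $\phi_n:=\max\{-1,\min\{v_n,1\}\}$, which tends to $0$ weakly in $X$ and strongly in $L^q$. By~\eqref{test}, and since $\langle D'(u),\phi_n\rangle\to0$,
\[
\int_{\{|v_n|<1\}}\big(|\nabla u_n|^{p-2}\nabla u_n-|\nabla u|^{p-2}\nabla u\big)\cdot(\nabla u_n-\nabla u)\,dx\to0.
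\]
The integrand is nonnegative, and $v_n\to0$ a.e. Thus the integrand tends to $0$ a.e.\ along a subsequence, and the strict monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$ proves the claim.

It follows that $|\cG u_n|^{p-2}\cG u_n\rightharpoonup|\cG u|^{p-2}\cG u$ in $L^{p/(p-1)}$, so $D'(u_n)\rightharpoonup D'(u)$. Likewise $|u_n|^{q-2}u_n\rightharpoonup|u|^{q-2}u$ in $L^{q/(q-1)}$. Moreover $L'(u_n)\to L'(u)$, because $\overline L(v_n)\to0$. We can therefore pass to the limit in~\eqref{approx} and obtain~\eqref{limit}.

Let $\theta:=1-\|u\|_q^q\in[0,1]$. Taking $\phi_n:=v_n$ in~\eqref{test}, we get $D(u_n)-D(u)\to\nu\theta$. The Brezis--Lieb lemma~\cite{BrL} then gives $D(v_n)\to\nu\theta$ and $\|v_n\|_q^q\to\theta$. By the definition of $S$, we have $S\theta^{p/q}\le\nu\theta$. If $0<\nu<S$ this forces $\theta=0$, and so $D(v_n)\to0$.
\end{proof}

We will use the equivariant quantitative deformation lemma in the following form. It is obtained by applying~\cite[Lemmas~2.3 and~3.1]{Wi} to $R_\lambda$ near $\cM$ and projecting radially onto $\cM$. Recall that the sublevel sets of $R_\lambda$ in $\cM$ are bounded.

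\begin{lemma}\label{deform}
Let $Z\subset\cM$ be symmetric, $\nu\in\R$ and $\eps>0$. Suppose that $\|R_\lambda'(u)\|_{X^*}\ge\eps$ for all $u\in\cM$ with $|R_\lambda(u)-\nu|\le\eps$ and $\operatorname{dist}(u,Z)\le\eps$.

Then there are $\delta>0$ and an odd continuous map $\eta:\cM\to\cM$ such that $R_\lambda\circ\eta\le R_\lambda$ on $\cM$ and $R_\lambda\circ\eta\le\nu-\delta$ on $Z\cap\{R_\lambda\le\nu+\delta\}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{count}]
Suppose that $\nu_k(\lambda)=\dots=\nu_{k+m-1}(\lambda)=\nu\in(0,S)$. By Lemma~\ref{PS}, the set $K$ of critical points in $\cM$ at level $\nu$ is compact. Let $U$ be an open symmetric neighborhood of $K$ in $\cM$ with $i(\overline U)=i(K)$. By Lemma~\ref{PS} again, Lemma~\ref{deform} applies to $Z:=\cM\setminus U$.

Take $A\in\cF_{k+m-1}$ with $A\subset\cM\cap\{R_\lambda\le\nu+\delta\}$. Then $R_\lambda<\nu$ on $\eta(A\setminus U)$, so $i(A\setminus U)\le k-1$. By subadditivity, $i(K)\ge m$. Hence $K$ is nonempty, and it is infinite if $m\ge2$. Since distinct pairs of critical points in $\cM$ at positive levels give distinct pairs of solutions, the result follows.
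\end{proof}

\begin{lemma}\label{nu}
The function $\nu_k$ is nonincreasing and $\ell$-Lipschitz. Moreover $\nu_k(\lambda_k)\le0$, and
\[
0<\nu_k(\lambda)\le\ell\,(\lambda_k-\lambda)\qquad\text{for all }\lambda<\lambda_k.
\]
\end{lemma}

\begin{proof}
Everything except the strict positivity follows from~\eqref{holder} and the definitions.

Suppose that $\nu_k(\lambda)\le0$. For each $\eps>0$ there is $A\in\cF_k$ with $A\subset\cM$ and $Q_\lambda\le\eps$ on $A$. For $u\in A$, the Sobolev inequality and~\eqref{garding} give
\[
1\le CD(u)\le2C\eps+C(2|\lambda|+C_*)\|u\|_p^p.
\]
For small $\eps$ we thus have $\|u\|_p^p\ge c$ on $A$, with $c>0$ independent of $\eps$. Then $\lambda_k\le\lambda+\eps/c$, and letting $\eps\to0$ we get $\lambda_k\le\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
If $\lambda<\lambda_k<\lambda+S/\ell$, then $0<\nu_k(\lambda)<S$ by Lemma~\ref{nu}. The result now follows from Proposition~\ref{count} and the fact that $\lambda_k\to+\infty$.
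\end{proof}

In the subcritical regime, Theorems~\ref{T2} and~\ref{T3} are contained in Theorem~\ref{T1}. \emph{In Sections~\ref{S5}, \ref{S6} and~\ref{S7} we therefore assume that the problem is critical.}

\section{Proof of Theorem~\ref{T2} when $p=2$}\label{S5}

Now $X$ is a Hilbert space with scalar product $D(\cdot,\cdot)$, and $(q-2)d=q$. The form $Q$ has eigenfunctions $e_1,e_2,\dots$ which are an orthonormal basis of $L^2(\Omega)$ and span a dense subspace of $X$. Its eigenvalues are the numbers $\lambda_k$, because a set of index $k$ meets every closed subspace of codimension $k-1$.

We first record Weyl's law. The proof is the standard one by coherent states (see for instance~\cite{Ge}). We include it since $\partial\Omega$ is arbitrary.

\begin{lemma}\label{weyl}
As $\lambda\to+\infty$, we have $\cN(\lambda)=(\omega+o(1))\lambda^d$, where $\omega:=(2\pi)^{-N}|B_1|\,|\Omega|\,a^{-d}$.
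\end{lemma}

\begin{proof}
We have $Q(\phi)=\int P(\xi)|\hat\phi(\xi)|^2\,d\xi$, where $P(\xi):=\int|\xi|^{2s}\,d\mu(s)$. This symbol is locally bounded and, by dominated convergence, $P(\xi)=(a+o(1))|\xi|^{2\sigma}$ at infinity. Since $\sum_k|\hat e_k(\xi)|^2=(2\pi)^{-N}|\Omega|$, Jensen's inequality gives
\[
\sum_k(\lambda-\lambda_k)_+\le(2\pi)^{-N}|\Omega|\int_{\R^N}(\lambda-P(\xi))_+\,d\xi.
\]

For the opposite bound, fix $g\in C_c^\infty(B_\delta)$ with $\|g\|_2=1$, and let $\Omega_\delta$ be the set of $y\in\Omega$ with $\operatorname{dist}(y,\partial\Omega)>\delta$. Put $g_{y,\xi}(x):=g(x-y)e^{i\xi\cdot x}$. By Plancherel's theorem, the integral of $|(g_{y,\xi},e_k)_{L^2}|^2$ over $(y,\xi)\in\Omega_\delta\times\R^N$ is at most $(2\pi)^N$. Hence, by Jensen's inequality again,
\[
\sum_k(\lambda-\lambda_k)_+\ge(2\pi)^{-N}\int_{\Omega_\delta}\int_{\R^N}\big(\lambda-Q(g_{y,\xi})\big)_+\,d\xi\,dy.
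\]
Here $Q(g_{y,\xi})=\int P(\xi+\zeta)|\hat g(\zeta)|^2\,d\zeta=(a+o(1))|\xi|^{2\sigma}$ as $|\xi|\to+\infty$. Letting $\lambda\to+\infty$ and then $\delta\to0$, we obtain
\[
\int_{-\infty}^\lambda\cN(t)\,dt=\sum_k(\lambda-\lambda_k)_+=\Big(\frac{\omega}{d+1}+o(1)\Big)\lambda^{d+1}.
\]
Since $\cN$ is monotone, this relation can be differentiated.
\end{proof}

For $0\le V\in L^d(\Omega)$, let $\fm(\lambda,V)$ be the largest dimension of a subspace of $X$ on which
\[
Q_\lambda(\phi)-\int_\Omega V\phi^2\,dx\le0.
\]
In particular, $\fm(\lambda,0)=\cN(\lambda)$. Let also $K_V$ be the compact nonnegative operator on $X$ given by $D(K_V\phi,\psi)=\int V\phi\psi\,dx$.

On the span of the eigenvectors of $K_V$ with eigenvalue at least $\tau>0$, we have $\tau a[\phi]_\sigma^2\le\|V\|_d\|\phi\|_q^2$. So Proposition~\ref{CLR} gives
\begin{equation}\label{clr}
\#\{\text{eigenvalues of $K_V$ in }[\tau,+\infty)\}\le C_0\,\tau^{-d}\int_\Omega V^d\,dx,
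\end{equation}
with $C_0=C(N,\sigma)\,a^{-d}$. This is the Cwikel--Lieb--Rozenblum inequality, see~\cite{Cw,Fr}.

The next lemma bounds the Morse index that can be lost in a weak limit. It is essential that the constant does not depend on $\lambda$.

\begin{lemma}\label{semi}
Let $V_n\ge0$ satisfy $\int_\Omega V_n^d\,dx\le E$ and $V_n\to V$ a.e. Then, for every $\lambda\in\R$ and all large $n$,
\[
\fm(\lambda,V_n)\le\fm(\lambda,V)+2^dC_0E.
\]
\end{lemma}

\begin{proof}
Let $B(\phi):=Q_\lambda(\phi)-\int V\phi^2\,dx$. By~\eqref{Lcpt}, the form $B-D$ is sequentially weakly continuous, so it is represented by a compact operator. Hence there is a closed subspace $Y$ of codimension $\fm(\lambda,V)$ such that $B>0$ on $Y\setminus\{0\}$.

Let $W_n:=(V_n-V)_+$. These functions are bounded in $L^d$ and tend to $0$ a.e., so $W_n\rightharpoonup0$ in $L^d$. Let $Z_n$ be the orthogonal complement of the eigenvectors of $K_{W_n}$ with eigenvalue at least $1/2$. By~\eqref{clr}, its codimension is at most $2^dC_0E$. Since $V_n\le V+W_n$, it suffices to prove that, for large $n$,
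\begin{equation}\label{claim}
B(\phi)>\int_\Omega W_n\phi^2\,dx\qquad\text{for all }\phi\in(Y\cap Z_n)\setminus\{0\}.
\end{equation}

Let $T_n$ be the composition of $K_{W_n}$ with the orthogonal projection onto $Z_n$. Then $0\le T_n\le1/2$ and $T_n\le K_{W_n}$. Every $\phi\in X$ has $\phi^2\in L^{d/(d-1)}$, and therefore
\begin{equation}\label{Tn}
0\le D(T_n\phi,\phi)\le\int_\Omega W_n\phi^2\,dx\to0.
\end{equation}

If~\eqref{claim} fails, then along a subsequence there are $\phi_n\in Y\cap Z_n$ with $D(\phi_n)=1$ and $B(\phi_n)\le D(T_n\phi_n,\phi_n)$. We may write $\phi_n=\phi+\psi_n$ with $\phi\in Y$ and $\psi_n\rightharpoonup0$. By~\eqref{Tn} and the Cauchy--Schwarz inequality for the form of $T_n$,
\[
D(T_n\phi_n,\phi_n)=D(T_n\psi_n,\psi_n)+o(1)\le\tfrac12D(\psi_n)+o(1).
\]
On the other hand, $B(\phi_n)=B(\phi)+D(\psi_n)+o(1)$. Thus $B(\phi)+\frac12D(\psi_n)\le o(1)$. This gives $\phi=0$ and $\psi_n\to0$, against $D(\phi_n)=1$.
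\end{proof}

We now construct solutions of large Morse index. We set $C_1:=2^d(q-1)^dC_0$.

\begin{proposition}\label{morse}
Let $\lambda\in\R$ and $k\ge\cN(\lambda)+2$. Then~\eqref{P} has a solution $u$, possibly zero, such that
\[
\|u\|_q^q\le|\Omega|(\lambda_k-\lambda)^d\qquad\text{and}\qquad
\fm\big(\lambda,(q-1)|u|^{q-2}\big)\ge k-1-C_1|\Omega|(\lambda_k-\lambda)^d.
\]
\end{proposition}

\begin{proof}
Let $X_n$ be the span of $e_1,\dots,e_n$ and let $\mathbb P_n$ be its projective space. Fix $n>k$. Since $q>2$, the quotient $R_\lambda$ defines a $C^2$ function on $\mathbb P_n$. By~\eqref{holder}, we have $R_\lambda\le t:=\ell(\lambda_k-\lambda)$ on $\mathbb P_k$.

We approximate $R_\lambda$ in $C^2(\mathbb P_n)$ by smooth Morse functions $f_j$, and choose regular values $t_j\to t$ with $\mathbb P_k\subset\{f_j\le t_j\}$. The inclusion $\mathbb P_k\subset\mathbb P_n$ is nonzero on $H_{k-1}(\,\cdot\,;\mathbb Z_2)$, hence $H_{k-1}(\{f_j\le t_j\};\mathbb Z_2)\ne0$. By the Morse inequalities, $f_j$ has a critical point of index $k-1$ in this sublevel set.

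Letting $j\to+\infty$, we obtain a critical point of $R_\lambda$ on $\mathbb P_n$ at a level $\nu\le t$, whose Hessian is nonpositive on a subspace of dimension $k-1$. Let $w\in X_n\cap\cM$ represent it. Then
\[
Q_\lambda(w,\phi)=\nu\int_\Omega|w|^{q-2}w\phi\,dx\qquad\text{for all }\phi\in X_n.
\]
We use the chart $\phi\mapsto w+\phi$, defined for $\phi\in X_n$ with $\int|w|^{q-2}w\phi\,dx=0$. In this chart,
\[
R_\lambda(w+\phi)=\nu+Q_\lambda(\phi)-(q-1)\nu\int_\Omega|w|^{q-2}\phi^2\,dx+o\big(D(\phi)\big).
\]
If $\nu\le0$, it follows that $Q_\lambda\le0$ on a subspace of dimension $k-1>\cN(\lambda)$, which is impossible. So $\nu>0$, and $u_n:=\nu^{1/(q-2)}w$ satisfies
\begin{equation}\label{galerkin}
Q_\lambda(u_n,\phi)=\int_\Omega|u_n|^{q-2}u_n\phi\,dx\qquad\text{for all }\phi\in X_n,
\end{equation}
as well as
\[
\|u_n\|_q^q=\nu^d\le|\Omega|(\lambda_k-\lambda)^d\qquad\text{and}\qquad\fm\big(\lambda,(q-1)|u_n|^{q-2}\big)\ge k-1.
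\]

Since $Q_\lambda(u_n)=\|u_n\|_q^q$, the sequence $u_n$ is bounded in $X$, by~\eqref{garding} and~\eqref{holder}. A subsequence converges weakly and a.e.\ to some $u$. By~\eqref{galerkin} and the density of $\bigcup_nX_n$, the function $u$ solves~\eqref{P}. The bound on $\|u\|_q$ follows from Fatou's lemma. The bound on the Morse index follows from Lemma~\ref{semi} with $V_n:=(q-1)|u_n|^{q-2}$, for which $\int V_n^d\,dx=(q-1)^d\|u_n\|_q^q$.
\end{proof}

A solution of large Morse index cannot be small, because of the following estimate.

\begin{lemma}\label{upper}
Let $\lambda\ge C_*$, $\delta\in(0,1)$ and $0\le V\in L^d(\Omega)$. Then
\[
\fm(\lambda,V)\le\cN\big((1+\delta)\lambda\big)+C_0\Big(\frac6\delta\Big)^d\int_\Omega V^d\,dx.
\]
\end{lemma}

\begin{proof}
Let $\phi\ne0$ be $L^2$-orthogonal to all $e_k$ with $\lambda_k\le(1+\delta)\lambda$. Then $Q(\phi)\ge(1+\delta)\lambda\|\phi\|_2^2$. Hence $Q_\lambda(\phi)\ge\frac\delta2Q(\phi)$, and $D(\phi)\le3Q(\phi)$ by~\eqref{garding}.

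Suppose that $\phi$ is also orthogonal in $X$ to the eigenvectors of $K_V$ with eigenvalue at least $\delta/6$. Then $\int V\phi^2\,dx<\frac\delta6D(\phi)\le Q_\lambda(\phi)$. Counting these linear conditions with~\eqref{clr} gives the result.
\end{proof}

\begin{proposition}\label{scales}
There exist $\eps_0,c_0\in(0,1)$, depending only on $N$ and $\sigma$, with the following property. For every $\eps\in(0,\eps_0]$ there is $\Lambda_\eps$ such that, for all $\lambda\ge\Lambda_\eps$, problem~\eqref{P} has a solution $u$ with
\[
c_0\,\eps^{d+1}\le\frac{\|u\|_q^q}{|\Omega|\,\lambda^d}\le\eps^d.
\]
\end{proposition}

\begin{proof}
Let $k:=\cN((1+\eps)\lambda)$. Then $\lambda_k-\lambda\le\eps\lambda$, and $k\ge\cN(\lambda)+2$ for large $\lambda$ by Lemma~\ref{weyl}. The solution $u$ of Proposition~\ref{morse} satisfies the upper bound.

We compare the lower bound for its Morse index with Lemma~\ref{upper}, taking $\delta:=\eps/2$. By Lemma~\ref{weyl} and the inequality $(1+\eps)^d-(1+\eps/2)^d\ge\eps/2$, we obtain, as $\lambda\to+\infty$,
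\begin{align*}
6^dC_1\eps^{-d}\|u\|_q^q&\ge\cN\big((1+\eps)\lambda\big)-\cN\big((1+\eps/2)\lambda\big)-1-C_1|\Omega|\eps^d\lambda^d\\
&\ge\Big(\frac{\omega\eps}2-C_1|\Omega|\eps^d+o(1)\Big)\lambda^d.
\end{align*}
The ratio $\omega/(C_1|\Omega|)$ depends only on $N$ and $\sigma$. Since $d>1$, we can choose $\eps_0$ so that $C_1|\Omega|\eps_0^{d-1}\le\omega/8$. For large $\lambda$ the last line is then at least $\omega\eps\lambda^d/4$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2} in case~(i)]
Given $m\ge1$, choose $\eps_1,\dots,\eps_m\in(0,\eps_0]$ with $\eps_{j+1}^d<c_0\eps_j^{d+1}$. For $\lambda\ge\max_j\Lambda_{\eps_j}$, Proposition~\ref{scales} gives $m$ nontrivial solutions with different $L^q$ norms. Hence $\fn(\lambda)\ge m$.
\end{proof}

\section{Proof of Theorem~\ref{T2} when $\sigma p<1$}\label{S6}

We push a piece of the boundary inwards by a few wavelengths and place new test functions in the space that is freed. The cost is of order $\lambda^{1-1/(\sigma p)}$, which is negligible when $\sigma p<1$.

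Fix $m\ge1$, let $\lambda$ be large and put $k:=\cN(\lambda)\ge1$. By Lemma~\ref{nu}, we have $\nu_{k+1}(\lambda)>0$. In view of Proposition~\ref{count}, it is enough to show that
\begin{equation}\label{aim}
\nu_{k+m}(\lambda)<S.
\end{equation}
Below, $C$ does not depend on $\lambda$ or on the parameters $h$, $\varrho$ and $T$.

\subsection*{Moving the boundary}
In suitable coordinates, $\Omega\cap B_r=\{x_N>g(x')\}\cap B_r$, where $g$ is Lipschitz and $g(0)=0$. Take $\chi\in C_c^\infty(B_{r/2})$ with $0\le\chi\le1$ and $\chi=1$ in $B_{r/4}$, and let $\mathbf e:=(0,\dots,0,1)$. For small $h>0$, the map
\[
\Phi_h(x):=x+h\chi(x)\,\mathbf e
\]
is a diffeomorphism of $\R^N$ with $\Phi_h(\Omega)\subset\Omega$. Moreover, setting $z:=h\mathbf e/2$ and $\kappa:=1/(8+8\operatorname{Lip}g)$, we have
\[
B_{2\kappa h}(z)\subset\Omega\setminus\Phi_h(\Omega).
\]

Let $u_h:=u\circ\Phi_h^{-1}$. The Jacobian of $\Phi_h$ and the ratio $|\Phi_h(x)-\Phi_h(y)|/|x-y|$ are both $1+O(h)$. Therefore $\big|[u_h]_s^p-[u]_s^p\big|\le Ch[u]_s^p$, uniformly for $s\in[0,\sigma]$.

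Since $\lambda_k\le\lambda$, there is $A\in\cF_k$ on which $Q(u)\le(1+h)\lambda\|u\|_p^p$. By~\eqref{garding}, on $A$ we also have $D(u)+\overline L(u)\le C\lambda\|u\|_p^p$. Using~\eqref{holder}, we conclude that
\begin{equation}\label{cost}
Q_\lambda(u_h)\le Ch\lambda\|u\|_p^p\le Ch\lambda\|u_h\|_q^p\qquad\text{for all }u\in A.
\end{equation}

\subsection*{The new test functions}
Fix an $m$-dimensional subspace $F$ of $C_c^\infty(B_1)$, and let $F_\varrho$ be its copy rescaled to the ball $B_\varrho(z)$. By scaling and~\eqref{garding}, if $\varrho\le\kappa h$ then $Q(w)\le C_F\,\varrho^{-\sigma p}\|w\|_p^p$ on $F_\varrho$, for a constant $C_F>0$ independent of $\varrho$. For a number $T\ge1$ to be fixed below, we choose
\[
\varrho:=(2C_F/\lambda)^{1/(\sigma p)}\qquad\text{and}\qquad h:=T\varrho/\kappa.
\]
Then
\begin{equation}\label{gain}
Q_\lambda(w)\le-\frac\lambda2\|w\|_p^p\qquad\text{for all }w\in F_\varrho.
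\end{equation}

\subsection*{The interaction}
Let $w\in F_\varrho$, and let $v$ be a multiple of $u_h$ for some $u\in A$. Notice that $v=0$ in $B_{2T\varrho}(z)$. For $s\in(0,\sigma]$,
\[
[v+w]_s^p-[v]_s^p-[w]_s^p=2c_s\int_{\Omega\setminus B_{2T\varrho}(z)}\int_{B_\varrho(z)}\frac{|v(x)-w(y)|^p-|v(x)|^p-|w(y)|^p}{|x-y|^{N+sp}}\,dy\,dx,
\]
and for $s=0$ the left-hand side vanishes. In the domain of integration we have $|x-z|/2\le|x-y|\le\operatorname{diam}\Omega$. So, uniformly in $s$, the absolute value of this expression is at most
\[
C\int_{\R^N\setminus B_{2T\varrho}(z)}\frac{\varrho^N|v(x)|^p}{|x-z|^{N+\sigma p}}\,dx+C(T\varrho)^{-\sigma p}\|w\|_p^p
\le CT^{-N}\|v\|_q^p+CT^{-\sigma p}\lambda\|w\|_p^p.
\]
In the last step we used H\"older's inequality with exponents $d$ and $q/p$. Integrating in $s$, and using~\eqref{cost} and~\eqref{gain}, we arrive at
\[
Q_\lambda(v+w)\le C\big(h\lambda+T^{-N}\big)\|v\|_q^p+\Big(CT^{-\sigma p}-\frac12\Big)\lambda\|w\|_p^p.
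\]

We fix $T$ so that $CT^{-\sigma p}\le1/2$ and $CT^{-N}\le S/4$. As $\lambda\to+\infty$, both $h$ and $h\lambda$ tend to $0$, because $h$ is a constant multiple of $\lambda^{-1/(\sigma p)}$. Hence, for large $\lambda$,
\[
Q_\lambda(v+w)\le\frac S2\|v\|_q^p\le\frac S2\|v+w\|_q^p.
\]

Finally, consider the functions $(1-\tau)u_h+\tau w$, where $u\in A$, $\tau\in[0,1]$ and $w$ ranges over the unit sphere of $F_\varrho$. They form a compact symmetric subset of $X\setminus\{0\}$, which is an odd continuous image of the join of $A$ and $\mathbb S^{m-1}$. This set belongs to $\cF_{k+m}$, and $R_\lambda\le S/2$ on it. This proves~\eqref{aim} and completes the proof of Theorem~\ref{T2}.\qed

\section{Proof of Theorem~\ref{T3}}\label{S7}

\begin{lemma}\label{growth}
There exist $c,C>0$ such that $\lambda_k\le Ck^{1/d}$ and $\nu_k(0)\ge ck^{1/d}-C$ for all $k$.
\end{lemma}

\begin{proof}
The set $\Omega$ contains $k$ disjoint balls of radius $\varrho=ck^{-1/N}\le1$. We place in each of them a rescaled copy of a fixed smooth bump. On the span of these $k$ functions we have $[w]_1^p\le C\varrho^{-p}\|w\|_p^p$. By~\eqref{garding}, and by~\eqref{I1} with $t=1$ and $r=\varrho$,
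\[
Q(w)\le C[w]_\sigma^p\le C\varrho^{-\sigma p}\|w\|_p^p.
\]
This gives the first bound.

If $A\in\cF_k$ and $A\subset\cM$, then $a[u]_\sigma^p\le2\max_AQ+C_*\ell$ on $A$, by~\eqref{garding} and~\eqref{holder}. The second bound thus follows from Proposition~\ref{CLR}.
\end{proof}

\begin{lemma}\label{mono}
Suppose that $\lambda<\lambda_k$, that $\nu_k$ is differentiable at $\lambda$ and that $\nu_k'(\lambda)<0$. Then~\eqref{P} has a nontrivial solution.
\end{lemma}

\begin{proof}
Let $\nu:=\nu_k(\lambda)$, which is positive by Lemma~\ref{nu}, and write $\nu_k'(\lambda)=-2\kappa$. We claim that there is a sequence $u_n\in\cM$ with
\[
R_\lambda(u_n)\to\nu,\qquad R_\lambda'(u_n)\to0\qquad\text{and}\qquad\|u_n\|_p^p\ge\kappa/4.
\]
If not, Lemma~\ref{deform} applies to $Z:=\{u\in\cM:\|u\|_p^p\ge\kappa/2\}$ and provides $\delta$ and $\eta$. For a small $h\in(0,\delta/\ell)$, there is $A\in\cF_k$ with $A\subset\cM$ and $R_{\lambda+h}\le\nu-\kappa h$ on $A$. Thus
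\[
R_\lambda(u)\le\nu-\kappa h+h\|u\|_p^p\qquad\text{for all }u\in A.
\]
This gives $R_\lambda\le\nu+\delta$ on $A$ and $R_\lambda\le\nu-\kappa h/2$ on $A\setminus Z$. Consequently $\max_{\eta(A)}R_\lambda<\nu$, which is impossible since $\eta(A)\in\cF_k$. The claim is proved.

By Lemma~\ref{PS}, a weak limit $u$ of this sequence satisfies~\eqref{limit}. Also $\|u\|_p^p\ge\kappa/4$, by the compact embedding in $L^p$. Hence $\nu^{1/(q-p)}u$ is a nontrivial solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\Lambda$ be large. By Lemma~\ref{growth}, there is $k\ge c\Lambda^d$ with $\lambda_k\le\Lambda$ and $\nu_k(0)\ge c\Lambda$. By Lemma~\ref{nu} we have $\lambda_k>0$, and the set $G$ of those $\lambda\in(0,\lambda_k)$ at which $\nu_k'$ exists and is negative satisfies
\[
c\Lambda\le\nu_k(0)-\nu_k(\lambda_k)=-\int_0^{\lambda_k}\nu_k'(\lambda)\,d\lambda\le\ell\,|G|.
\]
By Lemma~\ref{mono}, there is a nontrivial solution for every $\lambda\in G$. This is the first assertion.

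Next, since $\cN(\Lambda)\ge c\Lambda^d$, some interval of length $S/(2\ell)$ contains at least $c\Lambda^{d-1}$ of the eigenvalues not exceeding $\Lambda$. These intervals go to $+\infty$ with $\Lambda$, since $\cN$ is finite. Applying Theorem~\ref{T1} at a point $\lambda$ slightly to the left of such an interval gives the second assertion.
\end{proof}

\section{Applications}\label{S8}

We spell out the results for some choices of $\mu$, including those considered in~\cite{DPSV}. We begin with the classical problem.

\begin{corollary}
Let $N\ge3$, let $\Omega$ be a bounded open set and let $m\ge1$. For all sufficiently large $\lambda$, the equation
\[
-\Delta u=\lambda u+|u|^{\frac4{N-2}}u
\]
has at least $m$ pairs of nontrivial solutions in $H^1_0(\Omega)$.
\end{corollary}

\begin{proof}
We apply Theorem~\ref{T2} with $\mu=\delta_1$. If $\Omega$ is irregular, $X$ may be larger than $H_0^1(\Omega)$. However, Section~\ref{S5} applies without change to any closed subspace of $X$ that contains $C_c^\infty(\Omega)$.
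\end{proof}

For mixed local and nonlocal operators, the nonlocal term may have any size and either sign.

\begin{corollary}
Let $p\in(1,N)$, $s\in[0,1)$ and $\alpha\in\R$. Consider~\eqref{P} for the operator $-\Delta_p+\alpha(-\Delta)_p^s$, with $q=Np/(N-p)$, and let $S_p$ be the best Sobolev constant.

Then $\fn(\lambda)$ is at least the number of eigenvalues $\lambda_k$ in $(\lambda,\lambda+S_p|\Omega|^{-p/N})$, and a nontrivial solution exists for a set of $\lambda$ of positive lower density. If $p=2$, then $\fn(\lambda)\to+\infty$ as $\lambda\to+\infty$.
\end{corollary}

\begin{proof}
Take $\mu=\delta_1+\alpha\delta_s$ and $\sigma=1$ in Theorems~\ref{T1}, \ref{T2} and~\ref{T3}.
\end{proof}

For series of operators, only the sign of the leading coefficient matters.

\begin{corollary}
Let $1\ge s_0>s_1>\dots\ge0$ with $s_0p<N$, and let $\alpha_0>0$ and $\sum_j|\alpha_j|<+\infty$. Consider~\eqref{P} for the operator $\sum_j\alpha_j(-\Delta)_p^{s_j}$, with $q=Np/(N-s_0p)$.

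Then the conclusions of Theorems~\ref{T1} and~\ref{T3} hold. Moreover, $\fn(\lambda)\to+\infty$ as $\lambda\to+\infty$ if $p=2$, or if $s_0p<1$ and $\Omega$ is Lipschitz.
\end{corollary}

\begin{proof}
The measure $\mu=\sum_j\alpha_j\delta_{s_j}$ satisfies~\eqref{hyp} with $\sigma=s_0$.
\end{proof}

Lastly, a continuous superposition never gives a critical problem.

\begin{corollary}
Let $\sigma\in(0,1)$ with $\sigma p<N$, and let $f\in L^1(0,1)$ satisfy $f\ge0$ in $(\sigma,1)$ and $\int_\sigma^1f\,ds>0$. Then problem~\eqref{P} for the operator $\int_0^1f(s)(-\Delta)_p^s\,ds$ has infinitely many solutions for every $\lambda\in\R$.
\end{corollary}

\begin{proof}
For $d\mu=f\,ds$ we have $\mu^+((\sigma,1])>0$, so the subcritical case of Theorem~\ref{T1} applies.
\end{proof}

\end{document}
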